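\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Schwarzschild black holes and backscattering of electromagnetic and gravitational waves of arbitrary multipole order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An initially outgoing pulse in the Schwarzschild geometry loses energy through the null cone at its inner edge. We bound this loss in closed form for every electromagnetic, axial and polar multipole and every initial position $a>2m$. For pulses supported in $a<R<b$, the lost fraction is $O(m^2/a^2)$ uniformly over all multipoles if and only if $b<9a$. If $b>9a$, its supremum tends to one as $m/a\to0$. For the lowest multipoles the published large-distance constants are reduced by factors between 28 and 220. We also prove that the maximal loss approaches 100 percent at the horizon.
\end{abstract}

\section{Introduction}

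Spacetime curvature scatters a part of any outgoing wave out of the main pulse. This diffused energy $\delta E_a$ supplies the tail, the late quasinormal ringing and the radiation absorbed by the central body. One would like to bound it knowing only the mass $m$, the inner radius $a$ of the pulse and its initial energy $E_a(0)$.

Estimates of this kind were obtained by Malec for the electromagnetic dipole \cite{M1,M2} and by Malec and Sch\"afer for the polar quadrupole \cite{MS}. The best published constants that we know are due to Karkowski, Malec and \'Swierczy\'nski \cite{KMS,KMS2}. The theorem of \cite{KMS} reads
\begin{equation}\label{old}
\frac{\delta E_a}{E_a(0)}\le C(\tilde m)\Bigl(\frac{2m}{a}\Bigr)^2,\qquad \tilde m=\frac ma .
\end{equation}
For the dipole it gives $0.3\le C\lesssim1.7$ when $a\ge10m/3$; a weaker bound for all $a>2m$ is in \cite{KMS2}. For the axial and polar quadrupoles it gives only the limits $C(0)=1.05$ and $C(0)=55/2$. The functions $C(\tilde m)$ were left open there, and the polar $C(0)$ was conjectured to be below 4. The loss was also expected to become total at the horizon, and the numerical maximization in \cite{KRSM} supports this.

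These results concern only the lowest multipoles. Outgoing electromagnetic data of any order were defined in \cite{M1}, and the possibility of an extension is mentioned in \cite{M2}, but we know of no estimate for them. Here we treat all multipoles, and hence radiation with no symmetry. The remaining sections cover:

i) the definition of an outgoing pulse;

ii) explicit bounds for all multipoles and all $a>2m$;

iii) the sharp dependence on the multipole order, and the threshold $b=9a$;

iv) total loss at the horizon;

v) examples and limitations.

\section{What is an outgoing pulse?}

Let $R$ be the areal radius, $\eta_R=1-2m/R$ and $x=R+2m\ln(R/2m-1)$. Write $a^*,b^*$ for the values of $x$ at $R=a,b$, and put $y=x-t$, $\Lambda=l(l+1)$. The backreaction is neglected. Each multipole obeys \cite{RW,Z}
\begin{equation}\label{eq}
\Box\Psi\equiv(\partial_t^2-\partial_x^2+V)\Psi=0,\qquad
V=\frac{\eta_R}{R^2}\Bigl(\Lambda+(1-\nu)\frac{2m}R\Bigr)+W>0 .
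\end{equation}
The three cases are

i) electromagnetic waves: $l\ge1$, $\nu=1$, $W=0$;

ii) axial gravitational waves: $l\ge2$, $\nu=4$, $W=0$;

iii) polar gravitational waves: $l\ge2$, $\nu=4(\Lambda+1)/(\Lambda-2)$ and
\[
W=\frac{2(\Lambda+1)\eta_R}{3R^2}\,\frac{Z^2(3+2Z)}{(1+Z)^2},\qquad Z=\frac{6m}{(\Lambda-2)R}.
\]
The last case is the Zerilli potential with its first two orders in $m/R$ separated off. Since $(\Lambda+1)/(\Lambda-2)\le7/4$ and $\Lambda-2\ge l^2$,
\begin{equation}\label{W}
0\le W\le \frac{126\,m^2\eta_R}{l^2R^4}.
\end{equation}

Let $\tilde\Gamma_a$ be the outgoing cone $y=a^*$. On its exterior we use the norms
\[
|u|_t^2=\int_{a^*+t}^\infty u^2\,dx,\qquad
\|u\|_t^2=|\partial_tu|_t^2+|\partial_xu|_t^2+|V^{1/2}u|_t^2 .
\]
The energy identity is
\begin{equation}\label{en}
\frac d{dt}\|u\|_t^2=-\Bigl[(\partial_tu+\partial_xu)^2+Vu^2\Bigr]_{\tilde\Gamma_a}
+2\int_{a^*+t}^\infty\partial_tu\,\Box u\,dx .
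\end{equation}
It gives $\|u\|_t\le\|u\|_0+\int_0^t|\Box u|_s\,ds$. If $u$ vanishes on the cone, the same estimate holds backward in time. For a solution $\Psi$ put $E_a(t)=\|\Psi\|_t^2$ and $\delta E_a=E_a(0)-E_a(\infty)$.

A solution is \emph{initially purely outgoing} if its Cauchy data at $t=0$ are those of
\begin{equation}\label{ans}
\tilde\Psi=\sum_{k=0}^l\frac{\Psi_k(y)}{R^k},
\end{equation}
where, with a dot for $\partial_t=-d/dy$ and with $\Psi_{-1}=0$,
\begin{equation}\label{rec}
2(k+1)\dot\Psi_{k+1}=\bigl(\Lambda-k(k+1)\bigr)\Psi_k+2m(k^2-\nu)\Psi_{k-1},\qquad 0\le k<l .
\end{equation}
This truncates the expansion of \cite{BP}, and for $m=0$ it is the exact outgoing solution. It is the definition of \cite{M1} for electromagnetic waves of any order, and that of \cite{MS,KRSM} for the two quadrupoles. We apply the same rule to the higher gravitational multipoles.

The pulse has \emph{support in $(a,b)$}, $b\le\infty$, if all $\Psi_k$ vanish for $y\le a^*$ and for $y\ge b^*$. We take\footnote{For $b<\infty$ this just says that the energy is finite. For the lowest multipoles, the case of \cite{KMS}, it follows from $E_a(0)<\infty$ also when $b=\infty$. Indeed, at $t=0$ both $\tilde\Psi/R$ and $\Psi_1/R^2+2\Psi_2/R^3=-(\partial_t+\partial_x)\tilde\Psi/\eta_R$ are then in $L^2$, with $\Psi_2=0$ if $l=1$. By (\ref{rec}), $\omega=\Psi_2/R^2$ satisfies $\partial_x\omega+O(R^{-2})\omega\in L^2$, and Hardy's inequality gives $\omega/R\in L^2$. Hence all $\Psi_k/R^{k+1}$ are in $L^2$, and so is $\dot\Psi_0=\partial_t\tilde\Psi-\dot\Psi_1/R-\dot\Psi_2/R^2$.}
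\[
0<g^2\equiv\int\dot\Psi_0^2\,dy<\infty .
\]
For each of the three types of waves, $\kappa_l(a,b)$ denotes the supremum of $\delta E_a/E_a(0)$ over these pulses. Clearly $\kappa_l\le1$.

\section{Estimates of the diffused energy for all multipoles}

Define
\[
\mu=\frac{2m}{a-2m},\qquad q_0=2\,\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a},\qquad
q=\Bigl(\sqrt{q_0/\eta_a}+\sqrt{2\tilde m}\Bigr)^2,
\]
with $q_0=2$ for $b=\infty$. Note that $q_0<1$ exactly when $b<9a$.

\medskip
{\bf Theorem 1.} Let an initially purely outgoing pulse have support in $(a,b)$, where $2m<a<b\le\infty$. Then
\[
\boxed{\ \frac{\delta E_a}{E_a(0)}\le K^2\Bigl(\frac{2m}{a-2m}\Bigr)^2 .\ }
\]
One can take

i) (any electromagnetic or axial multipole) $K=\frac1{11}\bigl(2l^2+(l+2)q\bigr)q^{l-1}$; for any polar multipole, add $10\tilde m/l^2$;

ii) (electromagnetic dipole) $K=\sqrt{3/280}$;

iii) (axial quadrupole) $K=0.106+0.087\mu$;

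iv) (polar quadrupole) $K=0.353+0.049\mu+0.86\tilde m$.

\medskip
In the notation of (\ref{old}), $C(\tilde m)=K^2/\eta_a^2$.

\subsection{Preliminaries}

Put $\Box_0=\Box-W$. Differentiation gives
\begin{equation}\label{mono}
\Box_0\frac{F(y)}{R^k}=\frac{\eta_R}{R^{k+1}}\Bigl[-2k\dot F+\bigl(\Lambda-k(k+1)\bigr)\frac FR+2m\bigl((k+1)^2-\nu\bigr)\frac F{R^2}\Bigr].
\end{equation}
By (\ref{rec}) only two terms survive in the sum over $k$:
\begin{equation}\label{res}
\Box_0\tilde\Psi=\frac{2m\eta_R}{R^{l+2}}\Bigl[(l^2-\nu)\Psi_{l-1}+\bigl((l+1)^2-\nu\bigr)\frac{\Psi_l}R\Bigr].
\end{equation}

Let $\tau=y-a^*$ and
\begin{equation}\label{h}
h_n(y)=\frac{(-1)^{n+1}}{n!}\int_{a^*}^y(y-y')^n\,\dot\Psi_0(y')\,dy' ,
\end{equation}
so that $h_0=\Psi_0$ and $\dot h_{n+1}=h_n$. Induction on $k$ solves (\ref{rec}):
\begin{equation}\label{sol}
\Psi_k=c_k\sum_{0\le j\le k/2}(2m)^je_{k,j}\,h_{k-j},\qquad c_k=\frac{(l+k)!}{2^kk!\,(l-k)!}.
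\end{equation}
Here $e_{k,0}=1$ and $e_{k+1,j}=e_{k,j}+\gamma_ke_{k-1,j-1}$, with
\[
\gamma_i=\frac{2i(i^2-\nu)}{(l-i)(l-i+1)(l+i)(l+i+1)} .
\]
Thus $e_{k,j}$ is the sum of $\gamma_{i_1}\cdots\gamma_{i_j}$ over the $j$-element subsets of $\{1,\dots,k-1\}$ with no two consecutive members.

The system (\ref{sol}) is triangular. For $b<\infty$ the support condition therefore says that $h_0,\dots,h_l$ vanish beyond $b^*$. Equivalently, $\dot\Psi_0$ is supported in $[a^*,b^*]$ and is orthogonal to the polynomials of degree at most $l$.

By Hardy's inequality $h_n/(1+\tau)^{n+1}\in L^2$, and $R\ge a+\eta_a(\tau+t)$ outside the cone. Dominated convergence shows that $\|\tilde\Psi\|_t$ is bounded and tends to $\sqrt2\,g$.

\subsection{Main steps of the proof}

\subsubsection{Comparison with a solution that loses no energy}

The earlier proofs estimate $\Psi-\tilde\Psi$ forward in time, and they need a bound on the profiles in terms of $E_a(0)$. We solve backward instead, as in the usual construction of wave operators. No such bound is then required.

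\medskip
{\bf Lemma 1.} Let $u$ be a finite-energy field that vanishes for $y\le a^*$, with $\|u\|_t\to\sqrt2\,g$ and $\sigma\equiv\int_0^\infty|\Box u|_t\,dt<\infty$. Then $\|u\|_t\le\sqrt2\,g+\sigma$. For each $T$ there is a solution $\Phi$ of (\ref{eq}) that vanishes on $\tilde\Gamma_a$ for $0\le t\le T$ and has $\|\Phi-u\|_0\le\sigma$. Moreover
\begin{equation}\label{angle}
\sqrt{\frac{\delta E_a}{E_a(0)}}\le\frac{\|\tilde\Psi-u\|_0+\sigma}{\sqrt2\,g}.
\end{equation}

{\it Proof.} The first claim is the backward energy estimate. Let $\Phi$ have the Cauchy data of $u$ at $t=T$. By finite speed of propagation, $\Phi=0$ for $y\le a^*$, $0\le t\le T$. Then (\ref{en}) gives $\|\Phi\|_0=\|u\|_T$ and $\|\Phi-u\|_0\le\sigma$.

For any constant $c$, the solutions $\Psi$ and $\Psi-c\Phi$ have the same flux through this segment of the cone. Hence
\[
E_a(0)-E_a(T)\le\min_c\|\Psi-c\Phi\|_0^2=E_a(0)\sin^2\alpha ,
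\]
where $\alpha$ is the angle between $\Psi$ and $\Phi$ in the energy scalar product. Since $\sin\alpha\le\|\Psi-\Phi\|_0/\|\Phi\|_0$, the limit $T\to\infty$ gives (\ref{angle}). $\blacksquare$

\subsubsection{Bounds on the profiles}

On $[a^*,b^*]$ define
\[
\Delta(y)=\frac{(y-a^*)(b^*-y)}{b^*-a^*}\le\tau,\qquad D=2\bigl(\sqrt\Delta+\sqrt m\bigr)^2,
\]
with $\Delta=\tau$ if $b=\infty$. The next inequality is known \cite{Kal}; we include a short proof.

\medskip
{\bf Lemma 2.} For $0\le n\le l$ one has $|h_n|\le g\,\Delta^{n+1/2}/(n!\sqrt{2n+1})$.

\medskip
{\it Proof.} For $b=\infty$ apply the Schwarz inequality to (\ref{h}). For $b<\infty$ we may first subtract any polynomial of degree at most $n$ from the kernel $(y-y')_+^n$. If $p_j$ are the orthonormal polynomials on $[a^*,b^*]$, the least squared norm so obtained is
\[
\frac{\tau^{2n+1}}{2n+1}-\sum_{j=0}^n\Bigl(\int_{a^*}^y(y-y')^np_j(y')\,dy'\Bigr)^2 .
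\]
This is a polynomial in $y$ of degree at most $4n+2$, equal to $\tau^{2n+1}/(2n+1)+O(\tau^{2n+2})$. It is symmetric about the midpoint of the interval, because $(y-y')_+^n$ differs from $\pm(y'-y)_+^n$ by a polynomial. These properties force it to be $\Delta^{2n+1}/(2n+1)$. $\blacksquare$

\medskip
{\bf Lemma 3.} Let $A_k=c_k/(2^kk!\sqrt{k+1})$. For $k\le l$,
\begin{gather*}
|c_kh_k|\le A_kg\sqrt\Delta\,(2\Delta)^k,\qquad |\Psi_k|\le A_kg\sqrt\Delta\,D^k,\\
|\Psi_k-c_kh_k|\le2mk^2A_kg\sqrt\Delta\,D^{k-1}.
\end{gather*}
Furthermore $A_{l-1}\le2/\sqrt\pi$, $A_l\le1/\sqrt{\pi l(l+1)}$, and $D\le qR$ for $t\ge0$.

\medskip
{\it Proof.} We first show that
\begin{equation}\label{e}
|e_{k,j}|\le\frac{k!}{2^j(k-j)!\,j!^2}.
\end{equation}
For the polar quadrupole only $e_{2,1}=-1/2$ has to be checked.

In all other cases $4|i^2-\nu|\le(l+i)(l+i+1)$ for $1\le i<l$. This is clear if $i^2\ge\nu$. Otherwise the left side is at most 12 (axial, $l\ge2$) or $84/5$ (polar, $l\ge3$), while the right side is at least 12 or 20, respectively. Hence $|\gamma_i|\le i/(2n(n+1))$ with $n=l-i$.

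A product of $j$ distinct indices $i<k$ is at most $k!/(k-j)!$. Let $T_j(N)$ be the sum of $\prod1/(n(n+1))$ over the $j$-element sets of integers $n\ge N$ with no two consecutive members. It vanishes as $N\to\infty$ when $j\ge1$, and
\[
T_j(N)-T_j(N+1)=\frac{T_{j-1}(N+2)}{N(N+1)} .
\]
Induction gives the classical value $T_j(N)=1/\bigl(j!\,N(N+1)\cdots(N+j-1)\bigr)$. Thus $T_j(1)=1/j!^2$, which proves (\ref{e}).

By Lemma 2, (\ref{e}) and $2(k-j)\ge k$, the $j$-th term of (\ref{sol}) is at most
\[
2^kA_k\,g\sqrt\Delta\,\binom kj^2m^j\Delta^{k-j}.
\]
Now $\sum_j\binom kj^2m^j\Delta^{k-j}\le(\sqrt\Delta+\sqrt m)^{2k}$, and $\binom kj\le k\binom{k-1}{j-1}$ for $j\ge1$. The three inequalities follow. The bounds on $A_{l-1}$ and $A_l$ come from $\binom{2l}l\le4^l/\sqrt{\pi l}$.

Along an outgoing ray $D$ is constant and $R$ grows, so it suffices to prove $D\le qR$ at $t=0$. There $y-a^*\le(R-a)/\eta_a$ and $b^*-y\le(b-R)/\eta_a$. Therefore
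\[
\frac{2\Delta}R\le\frac{2(R-a)(b-R)}{\eta_a(b-a)R}\le\frac{q_0}{\eta_a},
\]
the maximum being attained at $R=\sqrt{ab}$. The case $b=\infty$ is the limit of this inequality. Also $2m/R\le2\tilde m$. $\blacksquare$

\subsubsection{Integrals over the exterior of the cone}

{\bf Lemma 4.} The integrals $J_{p,n}=\int_0^\infty|\eta_R\tau^{p/2}R^{-n}|_t\,dt$ satisfy
\begin{gather*}
2mJ_{1,3}\le\frac\mu{\sqrt{20}},\qquad 4m^2J_{1,4}\le\frac{\tilde m\mu}{\sqrt{42}},\qquad 2mJ_{3,4}\le\frac\mu{\sqrt{140}},\\
4m^2J_{3,5}\le\frac{\mu^2}{2\sqrt{504}},\qquad 2mJ_{5,5}\le\frac{\mu+\mu^2/2}{\sqrt{504}} .
\end{gather*}

{\it Proof.} Let $r$ be the radius of $\tilde\Gamma_a$ at time $t$. Use $\ln(A/B)\le(A-B)/\sqrt{AB}$ for $A\ge B$, and $\sqrt{(R-2m)(r-2m)}+2m\le\sqrt{Rr}$. They give
\[
\tau=R-r+2m\ln\frac{R-2m}{r-2m}\le\frac{R-r}{\sqrt{\eta_r\eta_R}} .
\]
Insert this, with $dx=dR/\eta_R$, $\eta_r\le\eta_R\le1$ and $dt=dr/\eta_r$. The $R$-integral becomes Euler's beta function, and
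\[
J_{p,n}\le\sqrt{\mathrm B(p+1,2n-p-1)}\int_a^\infty\eta_r^{-\beta}\,r^{(p+1)/2-n}\,dr ,
\]
where $\beta=5/4,\,2,\,3$ for $p=1,3,5$. For $J_{1,3}$, $J_{1,4}$ and $J_{3,5}$ replace $\eta_r^{-\beta}$ by the larger quantities $\eta_r^{-2}$, $(1+\eta_r)/(2\eta_r^2)$ and $\eta_r^{-3}$, respectively. All five integrals are then elementary. $\blacksquare$

\medskip
A field that vanishes on the cone obeys $|u|\le\sqrt\tau\,\|u\|_t$ pointwise. In the polar case (\ref{W}) and Lemma 4 therefore give
\begin{equation}\label{Th}
\int_0^\infty|Wu|_t\,dt\le\Theta\sup_t\|u\|_t,\qquad
\Theta\equiv\int_0^\infty|W\sqrt\tau|_t\,dt\le\frac{63\,\tilde m\mu}{2\sqrt{42}\,l^2}.
\end{equation}

\subsubsection{Bounding of the energy loss}

Take $u=\tilde\Psi$ in Lemma 1, and put
\[
\epsilon=\frac{\sigma}{\sqrt2\,g},\qquad \epsilon_0=\frac1{\sqrt2\,g}\int_0^\infty|\Box_0\tilde\Psi|_t\,dt .
\]
Then $\delta E_a/E_a(0)\le\epsilon^2$, and $\epsilon=\epsilon_0$ when $W=0$.

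We have $|l^2-\nu|\le l^2$ and $0\le(l+1)^2-\nu\le l(l+2)$. Thus (\ref{res}) and Lemma 3 yield
\begin{equation}\label{gen}
|\Box_0\tilde\Psi|\le\frac{2mg}{\sqrt\pi}\bigl(2l^2+(l+2)q\bigr)q^{l-1}\,\frac{\eta_R\sqrt\tau}{R^3}.
\end{equation}
Lemma 4 and $\sqrt{40\pi}>11$ prove i) for electromagnetic and axial waves.

For polar waves, Lemma 1 and (\ref{Th}) give $\epsilon\le\epsilon_0+\Theta(1+\epsilon)$. If $\epsilon_0+2\Theta\le1$, this implies $\epsilon\le\epsilon_0+2\Theta$. Otherwise the bound $(\epsilon_0+2\Theta)^2$ on the lost fraction is trivial. Since $2\Theta\le10\tilde m\mu/l^2$, part i) is proved.

For the dipole, the axial quadrupole and the polar quadrupole, (\ref{res}) equals, respectively,
\[
\frac{6m\eta_R}{R^4}h_1,\qquad \frac{30m\eta_R}{R^5}\Bigl(h_2-\frac m2h_1\Bigr),\qquad
-\frac{18m\eta_R}{R^4}h_1+\frac{12m\eta_R}{R^5}(h_2-mh_1).
\]
By Lemma 2, $|h_1|\le g\tau^{3/2}/\sqrt3$ and $|h_2|\le g\tau^{5/2}/\sqrt{20}$. In the same order, Lemma 4 gives
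\begin{align*}
\epsilon_0&\le\sqrt{3/280}\,\mu,\\
\epsilon_0&\le\frac{15}{\sqrt{1008}}\Bigl(\frac{\mu+\mu^2/2}{\sqrt{20}}+\frac{\mu^2}{8\sqrt3}\Bigr)\le0.106\mu+0.087\mu^2,\\
\epsilon_0&\le3\sqrt{\frac3{280}}\,\mu+\frac6{\sqrt{1008}}\Bigl(\frac{\mu+\mu^2/2}{\sqrt{20}}+\frac{\mu^2}{4\sqrt3}\Bigr)\le0.353\mu+0.049\mu^2 .
\end{align*}
This proves ii) and iii).

In iv) we may assume $a\ge3m$, since otherwise $K\mu>1$. Then
\[
\tau\le R-a+2m\ln\frac{R-2m}m\le2R-2m .
\]
For the polar quadrupole, (\ref{h}) and (\ref{sol}) give
\[
\tilde\Psi=-\int_0^\tau\Bigl[1-\frac{3s(2R-2m-s)}{2R^2}\Bigr]\dot\Psi_0(y-s)\,ds .
\]
The bracket lies between $-1/2$ and $1$, so $|\tilde\Psi|\le g\sqrt\tau$. Hence $\epsilon\le\epsilon_0+\Theta/\sqrt2\le\epsilon_0+0.86\tilde m\mu$. Theorem 1 is proved. $\blacksquare$

\section{Dependence of the backscatter on the multipole order and on the width of the pulse}

For distant pulses, Theorem 1 has the exponential factor $q_0^{2l}$. We now show that this factor is exact, and we find the exact power of $l$ in front of it.

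\medskip
{\bf Theorem 2.} Fix $1<b/a<\infty$ and put $\xi=l^{3/4}q_0^l\,\tilde m$. There are constants $C$ and $l_0$, depending only on $b/a$, such that for all three types of waves
\[
\Bigl(1-\frac C{\sqrt l}\Bigr)\frac{\xi}{C+\xi}\le\sqrt{\kappa_l(a,b)}\le C\xi
\]
whenever $l\ge l_0$ and $0<\tilde m\le\min(l^{-4},q_0^l)$.

\medskip
In the proof we set $a=1$. All constants depend only on $b$, and $\asymp$ means equality up to such constants. Since $q=q_0+O(\sqrt m)$ and $m\le l^{-4}$, we have $q^l\asymp q_0^l$.

\subsection{The first omitted term and the upper bound}

Put $f=c_lh_l$. Then $\dot f=c_{l-1}h_{l-1}$, because $c_l=c_{l-1}$. Define
\[
\chi=\frac{m(l^2-\nu)}{l+1}\,\frac f{R^{l+1}},\qquad u=\tilde\Psi+\chi .
\]
From (\ref{mono}) and (\ref{res}),
\begin{multline*}
\Box_0u=\frac{2m\eta_R}{R^{l+2}}\Bigl[(l^2-\nu)(\Psi_{l-1}-\dot f)+\bigl((l+1)^2-\nu\bigr)\frac{\Psi_l-f}R+(2l+1)\frac fR\Bigr]\\
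+\frac{2m\eta_R}{R^3}\bigl((l+2)^2-\nu\bigr)\chi .
\end{multline*}
Lemma 3 bounds this by $Cmg(1+ml^4)q^l\eta_R\sqrt\tau R^{-3}$. Lemma 1 applies to $u$, and Lemma 4 with (\ref{Th}) gives $\sigma\le Cmgq_0^l+Cm^2(g+\sigma)$. Since $m\le q_0^l$ and $m$ is small,
\begin{equation}\label{sig}
\sigma\le Cl^{-3/4}\xi g .
\end{equation}

Let $\varrho=x-a^*+1$, and let $\varphi=2\Delta/R$ at $t=0$. Together with its derivatives, $\varphi$ differs by $O(m)$ from the strictly concave function $2(\varrho-1)(b-\varrho)/((b-1)\varrho)$. It therefore has a single nondegenerate maximum $q_0+O(m)$, at some $\varrho_0\in(1,b)$. Laplace's method gives
\begin{equation}\label{lap}
|\varphi^{l\pm1}|_0\asymp l^{-1/4}q_0^l .
\end{equation}
We have
\begin{equation}\label{chi}
\partial_t\chi+\partial_x\chi=-(l+1)\eta_R\chi/R .
\end{equation}
So the first inequality of Lemma 3 yields $\|\chi\|_0\le Cmlg\,|\varphi^{l-1}|_0\le C\xi g$. The upper bound of Theorem 2 follows from (\ref{angle}) and (\ref{sig}).

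\subsection{A tangential wave packet and the lower bound}

Choose $f=(2\Delta)^{l+1}$ on $[a^*,b^*]$ and $f=0$ elsewhere. This defines a pulse with support in $(a,b)$. By Rodrigues' formula, $c_l\dot\Psi_0$ is $\pm2^{l+1}(l+1)!$ times the Legendre polynomial of degree $l+1$ on $[a^*,b^*]$. Hence
\[
g=2(l+1)\sqrt{\frac{b^*-a^*}{2l+3}}\;4^l\binom{2l}l^{-1}\asymp l .
\]
At $t=0$ the field $\chi$ is $\varphi^{l+1}$ times a constant of order $ml$, and $V\asymp l^2$ on its support. By (\ref{lap}) and the upper bound just proved,
\begin{equation}\label{size}
\|\chi\|_0\asymp\xi g .
\end{equation}

This packet has angular wave number of order $l$, but radial wave number only of order $\sqrt l$. It moves almost tangentially, along $\varrho^2=\varrho_0^2+t^2$, and the cone overtakes it. We prove this by commuting with the scaling vector field, a standard device.

\medskip
{\bf Lemma 5.} Let $v$ solve (\ref{eq}) with the Cauchy data of $\chi$, and let $T=b^2/2$. Then $\|v\|_T\le Cl^{-1/2}\|v\|_0$.

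\medskip
{\it Proof.} Normalize $\|v\|_0=1$. For $0\le t\le T$ the support of $v$ outside the cone lies in a fixed bounded range of $\varrho\ge1$. There $V=\Lambda\varrho^{-2}(1+O(m))$, and this relation may be differentiated. Thus $|2V+\varrho\,\partial_xV|\le Cml^2$, and $|w|_t\le Cl^{-1}\|w\|_t$ for every field $w$ with such support.

Put $X=\varrho^2-t^2-\varrho_0^2$, $v_1=t\,\partial_tv+\varrho\,\partial_xv$ and $v_2=Xv$. Then
\begin{equation}\label{comm}
\Box v_1=-(2V+\varrho\,\partial_xV)\,v,\qquad \Box v_2=-4(v+v_1).
\end{equation}
Initially $v$ is a multiple of $\varphi^{l+1}$ with $|v|_0\le C/l$. Laplace's method gives
\[
|(\varrho-\varrho_0)^i\partial_x^jv|_0\le Cl^{(j-i)/2-1},\qquad i\le1,\ j\le2 .
\]
With (\ref{chi}) this shows that $\|v_1\|_0\le Cl^{1/2}$ and $\|v_2\|_0\le Cl^{-1/2}$. The energy estimate, applied to (\ref{comm}), yields first $\|v_1\|_t\le C(l^{1/2}+ml)\le Cl^{1/2}$ and then $\|v_2\|_T\le Cl^{-1/2}$.

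At $t=T$ one has $X\ge1+2T-\varrho_0^2\ge1$ outside the cone. Division by $X$ finishes the proof. $\blacksquare$

\medskip
Take $\Phi$ from Lemma 1 for $u=\tilde\Psi+\chi$ and for this $T$. Then $\Psi=\Phi-v+w$, where $w$ is a solution with $\|w\|_0\le\sigma$. Up to time $T$ the solution $\Phi$ vanishes on the cone, while $v$ has flux at least $(1-C/l)\|\chi\|_0^2$ through it. The square root of the flux is a seminorm. Therefore
\[
\sqrt{\delta E_a}\ge(1-C/l)\|\chi\|_0-\sigma,\qquad
\sqrt{E_a(0)}\le\|\chi\|_0+\sqrt2\,g+\sigma .
\]
Inserting (\ref{sig}) and (\ref{size}) proves the lower bound of Theorem 2. $\blacksquare$

\subsection{Radiation without symmetry}

Consider now any superposition of outgoing multipoles with support in $(a,b)$. Its initial and diffused energies are sums over the multipoles, with the same positive weights. Its maximal diffused fraction $\kappa(a,b)$ is therefore the supremum of $\kappa_l(a,b)$ over $l$ and over the parities.

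\medskip
{\bf Corollary.} The following statements hold for electromagnetic and for gravitational radiation. In i)--iii) the ratio $b/a$ is fixed and $\tilde m\to0$.

i) If $b<9a$, then $\kappa=O(\tilde m^2)$.

ii) If $b=9a$, then $\kappa/\tilde m^2\to\infty$.

iii) If $9a<b\le\infty$, then $\kappa\to1$.

iv) If $b\le2a$ and $a\ge50m$, then $\kappa\le(2m/a)^2$.

v) For any fixed $a>2m$, $\kappa\to0$ as $b\to a$.

\medskip
{\it Proof.} In case i), $q$ eventually stays below a number smaller than 1. The constant $K$ of Theorem 1 i) is then bounded uniformly in $l$.

For ii) and iii) apply Theorem 2 with $l=\lfloor\tilde m^{-1/4}\rfloor$. If $q_0=1$ it gives $\kappa\ge cl^{3/2}\tilde m^2$ with $c>0$. If $q_0>1$, then $\xi\to\infty$. The case $b=\infty$ follows because $\kappa$ is nondecreasing in $b$.

In iv) one has $q<0.64$. The sequence $(2l^2+0.64(l+2))\,0.64^{l-1}$ is largest at $l=4$, where it is below 9.4. Thus $K\le9.4/11+0.05<0.96\le\eta_a$.

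In v), $q\to2\tilde m<1$, so the coefficient in (\ref{gen}) is bounded uniformly in $l$. The integrals $J_{1,3}$ and $J_{1,4}$ can be restricted to $\tau\le b^*-a^*$, and they tend to zero by dominated convergence. $\blacksquare$

\medskip
Part v) extends the narrow-pulse limit of \cite{M1,M2,MS} to all multipoles at once. It holds also inside the photon sphere.

\section{What happens at the horizon?}

{\bf Theorem 3.} Fix $m$, $l$ and the type of wave. If $a\to2m$ and $b^*=a^*/2$, then $\kappa_l(a,b)\to1$.

\medskip
{\it Proof.} Let $\lambda=-a^*\to\infty$. Fix a nonzero $F\in C_0^\infty(-1,-1/2)$ and choose $c_lh_l=(2m)^lF(y/\lambda)$. Put $U(\theta,z)=\Psi(\lambda\theta,\lambda z)$; it solves the wave equation with the potential $\lambda^2V$.

On the initial support $h_n=O(\lambda^{n-l})$, together with its rescaled derivatives, and $\eta_R$ is exponentially small in $\lambda$. By (\ref{sol}) the data of $U$ converge to $(F,-F')$. The conserved energy of $U$ on the whole line, which is $\lambda E_a(0)$, converges to $\mathcal E=2\int F'^2dz$.

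For $0\le\theta\le2$ the functions $U$ are supported in $|z|\le3$ and have bounded energy. So every sequence has a subsequence that converges uniformly, and weakly in $H^1$.

The potential $\lambda^2V$ tends to zero locally uniformly in $z<0$, but its integral over $0<z<m/\lambda$ is proportional to $\lambda$. The limit therefore solves the free wave equation in $z<0$ and vanishes at $z=0$. Hence it equals $F(z-\theta)-F(-z-\theta)$ in $z<0$, and its energy there is $\mathcal E$ at all times.

By weak lower semicontinuity, the energy of $U$ in $z>0$, averaged over $1<\theta<2$, tends to zero. During this interval the cone $z=\theta-1$ lies in $z>0$. Since $E_a(t)$ does not increase, $E_a(\infty)/E_a(0)\to0$. $\blacksquare$

\medskip
Let $C_*$ be the smallest constant that can replace $C(\tilde m)$ in (\ref{old}) for all $a>2m$. Theorem 3 gives $C_*\ge1$.

In cases ii), iii) and iv) of Theorem 1 one has $K\mu<1$ at $a_1=2.21m$, $2.71m$ and $3.4m$, respectively. Moreover $K/\eta_a$ decreases with $a$. Using Theorem 1 for $a\ge a_1$ and $\kappa_l\le1$ for $a<a_1$, we get $C_*\le(a_1/2m)^2$. Thus
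\[
1\le C_*\le1.23\ \ \text{(dipole)},\quad 1\le C_*\le1.84\ \ \text{(axial)},\quad 1\le C_*\le2.89\ \ \text{(polar)}.
\]
In particular, the value 4 conjectured in \cite{KMS} for distant polar pulses is a valid constant at every radius.

\section{Discussion}

Theorem 1 supplies the two functions $C(\tilde m)$ that were missing in \cite{KMS}. At large distances the three constants change from $0.3$, $1.05$ and $27.5$ to $0.011$, $0.012$ and $0.125$. For the dipole, $C(\tilde m)\le0.067$ throughout the range $a\ge10m/3$.

For the neutron star radii considered in \cite{KMS}, the diffused fractions of the lowest multipoles are bounded as follows. The earlier dipole bounds are in parentheses.

i) $a=10m/3$: dipole $0.025$ ($0.5$), axial $0.13$;

ii) $a=4m$: dipole $0.011$ ($0.3$), axial $0.038$, polar $0.39$;

iii) $a=5m$: dipole $0.005$ ($0.13$), axial $0.012$, polar $0.14$.

The threshold $b=9a$ is a statement about the notion of outgoing data (\ref{ans})--(\ref{rec}), and another notion could have a different threshold. The proof shows what happens above it. Although (\ref{ans}) is exact for $m=0$, the term omitted from it can be amplified by the factor $q_0^l$, and that term is a nearly tangential wave packet. For wide pulses of high multipole order, the definition therefore ceases to describe radiation that moves outward, however weak the gravitational field is.

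We have not determined the exact values of $C_*$. For pulses of unrestricted width, the upper bounds also become trivial close to the horizon, so we do not know the rate at which $\kappa_l$ approaches one there.

\end{document}
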